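\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\chif}{\chi_f}

\begin{document}
\title{Planar graphs are fractionally $(3+\sqrt2)$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove, without the 4 Color Theorem and without a computer, that every planar
graph has fractional chromatic number at most $3+\sqrt2<4.415$. The best
previous bound with such a proof was $\frac92$, due to Cranston and Rabern.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{fractional coloring} of a graph $G$ distributes nonnegative mass over
its independent sets so that each vertex is covered by mass exactly 1. The least
possible total mass is the \emph{fractional chromatic number} $\chif(G)$. For
planar graphs the 4 Color Theorem~\cite{AH} gives $\chif(G)\le4$, with equality
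for $K_4$. How close to 4 can one come by a direct argument?

Hilton, Rado, and Scott~\cite{HRS} proved that $\chif(G)<5$. Scheinerman and
Ullman~\cite[p.~75]{SU} asked for a simple proof of the bound $\frac92$, and
Cranston and Rabern~\cite{CR} supplied one by finding a 2-fold 9-coloring of
every planar graph. They also showed that their main reductions fail for every
ratio below $\frac92$. To our knowledge, no smaller constant has since been
obtained independently of the 4 Color Theorem. We obtain one here.

\begin{maintheorem}
Every planar graph $G$ satisfies $\chif(G)\le3+\sqrt2$.
\end{maintheorem}

As in~\cite{CR}, the point is that the proof avoids the 4 Color Theorem and can
be checked by hand. We do not reach the optimal value 4.

Equivalently, for every nonnegative weighting of the vertices of a planar graph,
some independent set carries at least $1/(3+\sqrt2)$ of the total weight. The
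case of equal weights has its own history. Erd\H os asked for a direct proof that
the independence ratio is at least $\frac14$ (see~\cite{Berge}).
Albertson~\cite{Albertson} proved $\frac29$, and Cranston and Rabern~\cite{CR2}
proved $\frac3{13}$. The last bound is better than ours for equal weights, but it
gives no upper bound on $\chif$.

Our proof uses reducibility and discharging. As in~\cite{Kainen,CR}, we delete a
few vertices, identify some of their neighbors, and color the smaller graph.
However, we do not ask for an extension that gives every deleted vertex its full
share of color. We use lopsided extensions, which favor some vertices at the
expense of others. Each yields a linear inequality on a dual weighting of a
minimal counterexample, and a configuration is reducible when these inequalities
are inconsistent. This lets us combine different reductions of one configuration.
A similar use of convexity disposes of separating 4-cycles, where Kempe chains
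are unavailable.

We write $d(v)$ for the degree of $v$, and $N(v)$ and $N[v]$ for its open and
closed neighborhoods. A cycle in a plane graph is \emph{separating} if there are
vertices on both sides of it. A vertex is \emph{simplicial} if its neighbors form
a clique, and a graph is \emph{chordal} if all its induced cycles are triangles.

\section{Fractional Coloring of Planar Graphs}

Put $\delta=\sqrt2-1$ and $r=4+\delta$. We freely use the identities
\[
\delta(2+\delta)=1,\quad 1+\delta=\sqrt2,\quad 1-\delta=\sqrt2\,\delta,\quad
1-2\delta=\delta^2,\quad 3\delta-1=\delta(1-\delta).
\]
A \emph{coloring} gives each vertex a subset of $[0,r)$ of measure 1 (a finite
union of intervals), with adjacent vertices getting disjoint sets. A graph has a
coloring if and only if $\chif\le r$. Let $G$ be a counterexample to the Main
Theorem with the fewest vertices. By adding edges, we may assume that $G$ is a
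plane triangulation.

\begin{lem}\label{sep}
$G$ has no separating $3$-cycle or $4$-cycle.
\end{lem}
\begin{proof}
Let $G_1$ and $G_2$ be the two sides of such a cycle, each including the cycle.
For a 3-cycle, color both sides and rearrange $[0,r)$ so that the colorings
agree on the cycle.

So we may assume that the cycle is an induced 4-cycle $v_1v_2v_3v_4$. To a
coloring $\varphi$ of $G_i$ associate the point
$(|\varphi(v_1)\cap\varphi(v_3)|,\,|\varphi(v_2)\cap\varphi(v_4)|)$ of the unit
square. This point determines the coloring of the cycle up to rearrangement. The
set $P_i$ of these points is convex, since we may average fractional colorings.
Adding the edge $v_1v_3$ to $G_1$, or identifying $v_1$ with $v_3$, gives a
planar graph smaller than $G$. Hence $P_1$ contains a segment from the left side
of the square to the right side. Likewise $P_2$ contains a segment from the
bottom to the top. These segments meet, so again we can combine colorings of
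$G_1$ and $G_2$.
\end{proof}

Thus every triangle is a face, no 4-cycle is induced, the neighbors of each
vertex induce a cycle, and the minimum degree is 5.

Among the closed discs that are bounded by a separating 5-cycle and have at least
two vertices in their interior, choose $\Delta$ with the fewest interior
vertices. (The outside of the cycle around a vertex of degree 5 is a candidate.)
Its boundary $C$ is induced, by Lemma~\ref{sep}. Call the interior vertices
\emph{inner}. From now on, a \emph{$k$-vertex} is an inner vertex of degree $k$.
The 5-vertices and 6-vertices are \emph{small}. All other vertices of $\Delta$,
including those of $C$, are \emph{big}.

Fix an inner vertex $z$ and an inner neighbor $x$ of $z$. The $d(x)-3$ neighbors
of $x$ outside $N[z]$ are its \emph{outer} neighbors, and they form a path. Each
end of this path is also adjacent to a vertex $x'\in N(z)$ consecutive with $x$,
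and we call that end the \emph{hat} on $xx'$. If $x$ is a 6-vertex, its third
outer neighbor is its \emph{middle} neighbor. The next fact is a version of an
observation of Birkhoff~\cite{Birkhoff}.

\begin{fact}\label{disc}
\textup{(a)} Every induced $5$-cycle in $\Delta$ other than $C$ is the
neighborhood of a $5$-vertex.
\textup{(b)} Every vertex of $C$ has at least two inner neighbors.
\textup{(c)} Let $z$ be inner. An outer neighbor has no neighbors in $N(z)$
besides those just described. Two adjacent outer neighbors, of the same or of
different inner vertices of $N(z)$, have a common neighbor in $N(z)$.
\end{fact}
\begin{proof}
(a) The cycle encloses at least one vertex, but fewer than $C$ does, so it
encloses exactly one.

(b) If $x\in C$ has no inner neighbor, then $C$ has a chord. If it has just one,
$q$, then replacing $x$ by $q$ in $C$ gives a 5-cycle enclosing exactly one
vertex. That vertex is adjacent to the whole cycle, so $d(q)=4$, which is
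impossible.

(c) The first claim holds because no 4-cycle is induced. Let $p$ and $p'$ be
adjacent outer neighbors of $x$ and $x'$ with no common neighbor in $N(z)$. If
$xx'$ is an edge, then $xpp'x'$ is an induced 4-cycle. Otherwise $zxpp'x'$ is an
induced 5-cycle, and (a) gives a common neighbor after all.
\end{proof}

By linear programming duality~\cite{SU}, there is a weighting $w\ge0$ of total
weight more than $r$ in which every independent set has weight at most 1. If
$\varphi$ gives adjacent vertices disjoint subsets of $[0,r)$, of any measures,
then $\sum_v|\varphi(v)|w(v)\le r$. Therefore
\begin{equation}\label{dual}
\sum_v(|\varphi(v)|-1)\,w(v)<0.
\end{equation}
\emph{In formulas, we let the name of a vertex stand for its weight.}

Let $D$ be a nonempty set of vertices. A \emph{run} at $v\in D$ is a maximal path
of vertices of $D$ in the cycle around $v$. To \emph{close} it is to identify the
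two vertices that flank it on this cycle. If the run is a single vertex $u$, we
speak of closing the edge $vu$. A set of closings is \emph{legal} if, taken
together, they identify no two adjacent vertices. Let $c(v)$ be the number of
distinct vertices of $N(v)\setminus D$ after the identifications. Given a
coloring of $G-D$, the \emph{list} of $v\in D$ is the set of colors on none of
its neighbors.

\begin{fact}\label{lists}
Given legal closings, $G-D$ has a coloring in which the list of each $v\in D$ has
measure at least $r-c(v)$, and at least $1+\delta$ if $c(v)=4$.
\end{fact}
\begin{proof}
Delete the edges inside $D$. If $p$ and $q$ flank a run at $v$, join them by an
arc alongside the path $pvq$, on the side of the run. These arcs can be drawn
without crossings, so the closings yield a loopless planar graph. Now consider
each $v\in D$ in turn. If $v$ has four distinct neighbors, then two of them are
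nonadjacent, since $K_5$ is not planar; contract $v$ and these two to one vertex.
Finally, delete the rest of $D$ and color by minimality.
\end{proof}

We extend this coloring by \emph{giving} sets of stated measures to some vertices
of $D$ and nothing to the others, and then we apply~\eqref{dual}. The sets are
chosen greedily in the stated order, unless we cite the next fact.

\begin{fact}\label{extend}
\textup{(a)} Let $avb$ be an induced path whose lists have measures at least
$1+\delta$, $2+\delta$, $1+\delta$. Then we can give $2$ to $v$ and $\delta$ to
each of $a$ and $b$.
\textup{(b)} Let $ut$ be an edge whose lists have measures at least $2+\delta$
and $1+\delta$. Then we can color $u$ and $t$ so that they contribute
$(u-\delta t)/\sqrt2$ to~\eqref{dual}.
\end{fact}
\begin{proof}
(a) We may assume that the measures are exact, and that the lists of $a$ and $b$
lie inside that of $v$, since colors outside it cause no conflict. These two
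lists then share a set of measure $\delta$. Give it to $a$ and $b$, and give the
rest to $v$. (b) Give $1/\sqrt2$ to $t$ and $1+1/\sqrt2$ to $u$.
\end{proof}

An \emph{arm} of $z$ is a pair $(u,t)$ of adjacent small vertices with
$u\in N(z)$ and $t\notin N[z]$.

\begin{fact}\label{legal}
\textup{(a)} Suppose that a $7$-vertex $z\in D$ has exactly three neighbors in
$D$, and that they are pairwise nonadjacent. Closing two of the three edges is
legal, gives $c(z)=2$, and does not identify the flanks of the third.

\textup{(b)} Let $D$ consist of an inner vertex $z$ and arms $(u_i,t_i)$ of $z$,
with the $u_i$ pairwise nonadjacent. Close some edges $zu_i$ legally. It is then
legal also to close $u_it_i$ for any of the $6$-vertices $u_i$, and for one
$5$-vertex $u_i$ whose two common neighbors with $z$ have not been identified.
\end{fact}
\begin{proof}
(a) The three pairs of flanks form a path on the four vertices of
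$N(z)\setminus D$, and only the two ends of this path are adjacent in $G$.

(b) No two of the $u_i$ share an outer neighbor. If $u_i$ is a 6-vertex, closing
$u_it_i$ either identifies its two hats with each other and with nothing else, or
adds its middle neighbor to the class of a vertex of $N(z)$. By
Fact~\ref{disc}(c), the middle neighbor is adjacent to nothing in that class. If
$u_i$ is a 5-vertex, let $x$ and $x'$ be its common neighbors with $z$, with $x$
adjacent to $t_i$. We add the hat on $u_ix'$ to the class of $x$. That class does
not contain $x'$, and its only other outer vertices are middle neighbors.
\end{proof}

We now collect the basic inequalities. Degree sequences of paths are written as
words, such as $656$.

\begin{lem}\label{ineq}
\textup{(a)} If $u$ and $t$ are adjacent $5$-vertices, then $\delta u<t$.

\textup{(b)} If $avb$ is an induced path of small vertices whose degree sequence
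is not $656$, then $v<(1-\delta)(a+b)$ and $b<\sqrt2\,a$.

\textup{(c)} If nonadjacent $5$-vertices $a$ and $b$ have common neighbors $v$
and $z$, then $\sqrt2(a+b)<v+z$. If also $z$ is a $7$-vertex with a small
neighbor $s\notin N[a]\cup N[b]$, then $\sqrt2(a+b)+\delta s<v+z$.
\end{lem}
\begin{proof}
(a) Take $D=\{u,t\}$ and give $1+\delta$ to $u$.

(b) Take $D=\{a,v,b\}$. If $v$ is a 6-vertex, close both edges. Otherwise close
one edge, choosing the edge to a 6-vertex if there is one. Then $c(v)=2$ and
$c(a),c(b)\le4$. Fact~\ref{extend}(a) gives the first inequality. For the second,
give $1+\delta$ to $b$, then 1 to $v$, then $\delta$ to $a$.

(c) Note that $vz$ is an edge. Take $D=\{a,b,v,z\}$, and close the run $vz$ at
$a$ and at $b$. This identifies two disjoint nonadjacent pairs. Give $2+\delta$
to $a$ and $b$. For the second claim, add $s$ to $D$, close $zs$, and give
$1+\delta$ to $s$. The new closing adds one vertex of $N(z)$ to one of the two
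pairs, and is legal by Fact~\ref{disc}(c).
\end{proof}

\begin{lem}\label{claw}
\textup{(a)} Two nonadjacent $5$-vertices have at most one small common neighbor.
\textup{(b)} For $k\in\{3,4\}$, no $2k$-vertex has $k$ pairwise nonadjacent small
neighbors.
\end{lem}
\begin{proof}
(a) Otherwise Lemma~\ref{ineq} gives $\sqrt2(a+b)<v+z<2(1-\delta)(a+b)$, which is
false.

(b) Let $D$ consist of such a vertex $z$ and the $k$ neighbors, whose total
weight is $\sigma$. Closing all $k$ edges is legal and gives $c(z)=1$. Giving
$3+\delta$ to $z$ shows that $(2+\delta)z<\sigma$. Giving $1+\delta$ to each
neighbor shows that $\delta\sigma<z$. These contradict $\delta(2+\delta)=1$.
\end{proof}

\begin{lem}\label{path}
Let $v_1,\dots,v_5$ be small vertices.
\textup{(a)} If they induce the path $v_1\cdots v_5$, then its degree sequence
begins with $656$, ends with $656$, or is $65556$.
\textup{(b)} If they induce this path together with the edge $v_2v_4$, then
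$v_1,v_3,v_5$ are not all $5$-vertices.
\end{lem}
\begin{proof}
Suppose not, and take $D=\{v_1,\dots,v_5\}$. We find legal closings with
$c(v_1),c(v_5)\le4$ and $c(v_2),c(v_3)\le2$.

Consider (a). If $v_1v_2$ has degrees $65$, then $v_3$ is a 5-vertex, and we
close $v_1v_2$ and $v_3v_4$. Otherwise close $v_2v_3$, close $v_1v_2$ if $v_2$ is
a 6-vertex, and close $v_3v_4$ if $v_3$ is a 6-vertex. In either case, close
$v_4v_5$ if $v_5$ is a 6-vertex. If $v_4v_5$ has degrees $56$, then our
assumptions force $v_3$ to be a 5-vertex and $v_1v_2$ not to have degrees $65$,
so $v_3v_4$ was not closed. Hence Fact~\ref{legal}(b) applies with $z=v_3$.

For (b), close the run $v_2v_4$ at $v_3$, and close $v_1v_2$ if $v_2$ is a
6-vertex. This is legal as in the proof of Fact~\ref{legal}(b).

Let $\sigma=v_1+v_5$. Giving $1+\delta$ to $v_1$ and $v_5$ and $2+\delta$ to
$v_3$ yields
\[\delta\sigma+(1+\delta)v_3<v_2+v_4.\]
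Giving $1+\delta$ to $v_1$ and $v_5$, then 1 to $v_2$, then $1+\delta$ to $v_3$
yields $\delta(\sigma+v_3)<v_4$. By symmetry the same bound holds for $v_2$, so
\[2\delta(\sigma+v_3)<v_2+v_4.\]
But Lemma~\ref{ineq}(b) gives $v_2+v_4<(1-\delta)(\sigma+2v_3)$. With the first
display this implies $\sigma>\sqrt2\,v_3$, and with the second it implies
$\sigma<\sqrt2\,v_3$.
\end{proof}

The next three lemmas concern 7-vertices.

\begin{lem}\label{spider}
No $7$-vertex has three arms $(u_i,t_i)$ such that the $u_i$ are pairwise
nonadjacent, the $t_i$ are pairwise nonadjacent, $t_1$ and $t_2$ are
$5$-vertices, and some $u_j$ is a $5$-vertex.
\end{lem}
\begin{proof}
Let $D$ consist of such a vertex $z$ and its three arms, and take $j=3$ if
possible. Close $u_jt_j$. For $i\ne j$, close $zu_i$, and also close $u_it_i$ if
$u_i$ is a 6-vertex. This is legal by Fact~\ref{legal}, and $c(z),c(u_i)\le2$ and
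$c(t_i)\le4$ for all $i$. Let $\lambda=\sum_i(u_i-\delta t_i)$. Giving $2+\delta$
to $z$ and $1+\delta$ to each $t_i$ yields $\sqrt2\,z<\lambda$. Applying
Fact~\ref{extend}(b) to each arm yields $\lambda/\sqrt2<z$, a contradiction.
\end{proof}

We name three patterns of consecutive small neighbors of a vertex.
\begin{enumerate}
\item[(A)] Vertices $a,v,b$, where $a$, $b$, and the hat on $vb$ are 5-vertices.
\item[(B)] Vertices $a,v,b$, where $a$, $b$, and the hats on $av$ and $vb$ are
5-vertices.
\item[(C)] Four 5-vertices $x_1,x_2,x_3,x_4$, where the hats on $x_1x_2$ and
$x_3x_4$ are 5-vertices.
\end{enumerate}

\begin{lem}\label{patterns}
Let $z$ be a $7$-vertex. Neither \textup{(B)} nor \textup{(C)} occurs at $z$. If
\textup{(A)} occurs at $z$, then all small neighbors of $z$ lie in
$N[a]\cup N[b]$.
\end{lem}
\begin{proof}
(A) Let $t$ be the hat on $vb$, let $\lambda=b-\delta t$, and let
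$s\notin N[a]\cup N[b]$ be a small neighbor of $z$. Lemma~\ref{ineq} gives
$z>\sqrt2(a+b)+\delta s-v$ and $v<(1-\delta)(a+t)$. Hence
\[z>2\delta a+\delta s+\sqrt2\,\lambda.\]
Now take $D=\{z,a,s,b,t\}$, close $za$ and $zs$, and give $1+\delta$ to $t$.
Fact~\ref{extend}(a) on $azs$ yields $z<(1-\delta)(a+s)+\lambda$. Giving instead
$1+\delta$ to $s$, then 1 to $z$, then $\delta$ to $a$ yields
$\delta s<(1-\delta)a+\lambda$. The first of these inequalities plus $\delta$
times the second contradicts the display.

(B) Let $a'$ and $b'$ be the hats on $av$ and $vb$. By Lemma~\ref{claw}(a),
applied to $a$ and $b'$, these hats are nonadjacent, so $v$ is a 6-vertex. Put
$\sigma=a+b$ and $\sigma'=a'+b'$. Lemma~\ref{ineq} gives
\[z>\sqrt2\,\sigma-v,\qquad v<(1-\delta)\sigma',\qquad\sigma<\sqrt2\,\sigma',\]
the last from the paths $avb'$ and $bva'$. Take $D=\{z,a,v,b,a',b'\}$. Close the
run $av$ at $a'$ and the run $vb$ at $b'$. This identifies the middle neighbor of
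$v$ with the other hats of $a$ and $b$, which is legal by Fact~\ref{disc}(c).
Giving $1+\delta$ to $z$ and $2+\delta$ to $a'$ and $b'$ yields
$\delta z+\sqrt2\,\sigma'<\sigma+v$. Hence
$\sqrt2\,\sigma'<\delta\sigma+\sqrt2\,v<\sqrt2\,\sigma'$, a contradiction.

(C) Let $t$ and $t'$ be the hats on $x_1x_2$ and $x_3x_4$, and put
$\sigma=\sum_ix_i$. Lemma~\ref{ineq} gives $z>2\delta(x_1+x_3)$ and
$z>2\delta(x_2+x_4)$, so $z>\delta\sigma$. Take $D=\{z,x_1,\dots,x_4,t,t'\}$, and
close the single run at each of $z$, $t$, and $t'$. This identifies two
nonadjacent neighbors of $z$. Separately, it identifies the hat on $x_2x_3$ with
the other hats of $x_1$ and $x_4$. It is legal by Fact~\ref{disc}(c). Giving
$2+\delta$ to $z$, $t$, and $t'$ yields $\sqrt2(z+t+t')<\sigma$, so
$\sqrt2(t+t')<\delta\sigma$. On the other hand, Lemma~\ref{ineq}(b) gives
$x_1<\sqrt2\,x_3$, $x_4<\sqrt2\,x_2$, $x_3<\sqrt2\,t$, and $x_2<\sqrt2\,t'$. Thus
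$\delta\sigma<x_2+x_3<\sqrt2(t+t')$, a contradiction.
\end{proof}

\begin{lem}\label{bridge}
Let $y$ and $z$ be adjacent $7$-vertices whose common neighbors $s$ and $u$ are
$5$-vertices. Suppose that $z$ has arms $(u,t)$ and $(b,t')$, where $t$ and $t'$
are nonadjacent $5$-vertices and $b\notin N[s]\cup N[u]$. Then all small
neighbors of $y$ lie in $N[s]\cup N[u]\cup N[t]$.
\end{lem}
\begin{proof}
Let $a$ be a small neighbor of $y$ outside this set. In cyclic order, let the
neighbors of $y$ be $z,s,m_1,\dots,m_4,u$, and those of $z$ be
$y,s,n_1,\dots,n_4,u$. Then $a\in\{m_2,m_3\}$ and $b\in\{n_2,n_3\}$. Put
$\lambda=u-\delta t$ and $\lambda'=b-\delta t'$.

First take $D=\{z,s,u,b,t,t'\}$ and close $zu$ and $zb$. Giving $2+\delta$ to $z$
and $1+\delta$ to $t$ and $t'$ yields
\begin{equation}\label{b1}
\sqrt2\,z<s+\lambda+\lambda'.
\end{equation}

Next take $D=D_0:=\{y,z,s,u,a,b,t'\}$. Close the run $yz$ at $s$ and at $u$,
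close $ya$ and $zb$, and close $bt'$ if $b$ is a 6-vertex. Among the $m_i$ and
$n_j$, only vertices with indices of equal parity are identified. By
Fact~\ref{disc}(c), no $m_i$ is adjacent to any $n_j$, to $t'$, or to a middle
neighbor of $b$. So the closings are legal, as in Fact~\ref{legal}(b). Give
$2+\delta$ to $s$ and $u$, give $1+\delta$ to $a$, and apply Fact~\ref{extend}(b)
to $bt'$. This yields $y+z>\sqrt2(s+u)+\delta a+\lambda'/\sqrt2$. Together
with~\eqref{b1}, we get
\begin{equation}\label{b2}
\sqrt2\,y>s+u+\delta t+(1-\delta)a.
\end{equation}

Now take $D=\{y,s,a,u,t\}$ and close $ys$ and $ya$. Suppose that $t$ is adjacent
to $y$. Then $t=m_4$ and $a=m_2$, so we have identified $z,m_1,m_3$, and
$c(y)=1$. Giving $3+\delta$ to $y$ yields $y<\delta(s+a+u+t)$. With~\eqref{b2},
this gives $s+u<\delta t$, contrary to Lemma~\ref{ineq}(a).

So $t$ is not adjacent to $y$, and $c(y)=2$. Give $1+\delta$ to $t$ and apply
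Fact~\ref{extend}(a) to $sya$, to get $y<(1-\delta)(s+a)+\lambda$.
With~\eqref{b2}, this gives $\delta^2s+(t-\delta u)<\delta(1-\delta)a$. By
Lemma~\ref{ineq}(a), we conclude that $s<\sqrt2\,a$.

Finally, take $D=D_0\cup\{t\}$, with the same closings as for $D_0$. Now
$c(u)=1$, $c(y)=c(s)=2$, and $c(t)\le4$. Give $1+\delta$ to $a$, then 1 to $y$,
then $1+\delta$ to $s$, and apply Fact~\ref{extend}(b) to $ut$ and $bt'$. This
yields $z>\delta(s+a)+(\lambda+\lambda')/\sqrt2$. With~\eqref{b1}, we get
$s>\sqrt2\,a$, a contradiction.
\end{proof}

We now turn to the structure used in the discharging. A \emph{cluster} is a
component of the subgraph induced by the small vertices. A 5-vertex that forms a
cluster by itself is \emph{lone}.

\begin{lem}\label{short}
In a cluster, every induced path between two $5$-vertices has at most four
vertices, and every induced cycle is a triangle or the neighborhood of a
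$5$-vertex.
\end{lem}
\begin{proof}
By Lemma~\ref{path}(a), no induced path on five small vertices has $656$ in its
middle. If an induced path on at least five vertices starts at a 5-vertex, then
its third, fourth, and fifth degrees must be $656$. So it stops at its fifth
vertex, which is a 6-vertex. An induced cycle of length at least 6 cannot contain
$656$, so every five consecutive degrees on it would be $65556$, which is
impossible. Fact~\ref{disc}(a) handles 5-cycles.
\end{proof}

Let $X$ be a connected part of a cluster that contains all of its 5-vertices. A
\emph{contact} of $X$ at a vertex $z\notin X$ is a component $P$ of $X\cap N(z)$;
it is a path, by Lemma~\ref{short}. An \emph{arm of $P$} is an arm $(u,t)$ of $z$
with $u\in P$ and $t\in X$. A contact is \emph{short} if it has at most two
vertices, and \emph{long} otherwise.
\begin{itemize}
\item A short contact is \emph{strong} if it has an arm $(u,t)$ with $t$ a
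5-vertex, and it does not consist of a single 6-vertex.
\item A long contact is \emph{double} if it has arms $(u,t)$ and $(u',t')$ such
that $u,t,t'$ are 5-vertices and neither $uu'$ nor $tt'$ is an edge. Here
$u\ne u'$.
\end{itemize}
The \emph{value} of a contact is given by the first entry that applies.
\[
\begin{array}{lc|lc}
\text{short contact}&\text{value}&\text{long contact}&\text{value}\\\hline
\text{strong}&2&\text{contains (B) or (C)}&6\\
\text{has an arm}&1&\text{contains (A)}&4\\
\text{otherwise}&0&\text{double}&3\\
&&\text{otherwise}&2
\end{array}
\]
Contacts can be read off locally. Suppose that $v\in X$ has a maximal sequence of
$j$ consecutive neighbors outside $X$, with $j<d(v)$. If $j=1$, then $v$ is
interior to a long contact at that neighbor. If $j\ge2$, then contacts at the two
extreme neighbors end at $v$, and each of the other $j-2$ neighbors has the
contact $\{v\}$. If $|X|\ge3$, then every short contact has an arm.

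\begin{lem}\label{value}
If a cluster is not a lone $5$-vertex, then the total value of its contacts is at
least four times its number of $5$-vertices.
\end{lem}
\begin{proof}
For $S\subseteq X$, let the \emph{balance} of $S$ be the total value of the
contacts of $X$ contained in $S$, minus four times the number of 5-vertices in
$S$. Let $K$ be a cluster with a 5-vertex and at least two vertices. We must show
that $K$ has nonnegative balance.

Adding to $X$ a 6-vertex $u$ that is simplicial in $X\cup\{u\}$ does not decrease
the balance of $X$. Indeed, we lose one short contact at $u$, of value at most 2,
and we gain at least two contacts $\{u\}$, of value 1 each. Two other contacts are
lengthened by $u$, and no remaining contact loses value.

\smallskip
\textbf{$K$ is not chordal.} Then $K$ contains a 5-vertex $v$ and the cycle
$x_1\cdots x_5$ around it. By Lemma~\ref{claw}(a), no two nonadjacent $x_i$ are
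both 5-vertices. By Lemma~\ref{claw}, every small outer neighbor of an $x_i$ is a
hat and a 6-vertex. We claim that such a hat $h$, say on $x_1x_2$, has no further
small neighbor $h'$.

If $h'$ is adjacent to no $x_i$, then Lemma~\ref{path}(a), applied to
$h'hx_2x_3x_4$ and $h'hx_1x_5x_4$, makes $x_3$ and $x_5$ both 5-vertices.
Otherwise, by Fact~\ref{disc}(c) and symmetry, $h'$ is the hat on $x_5x_1$. Then
$x_1$ is a 5-vertex, so $x_3$ and $x_4$ are 6-vertices. Now the paths
$hx_2x_3x_4x_5$ and $h'x_5x_4x_3x_2$ make $x_2$ and $x_5$ both 5-vertices. Both
outcomes are impossible, which proves the claim.

So $K$ arises from $X=N[v]$ by adding simplicial 6-vertices. Let $k\le2$ of the
$x_i$ be 5-vertices. Then $X$ has five strong contacts $\{x_i,x_{i+1}\}$ and
$5-k$ other contacts, and $15-k\ge4(k+1)$.

\smallskip
\textbf{$K$ is chordal.} Delete simplicial 6-vertices one at a time, stopping if
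only two vertices remain, and call the result $X$. If $X$ is an edge with degrees
$56$, it has five contacts of value 1. If $X$ is any other clique, it consists of
$k\in\{2,3\}$ 5-vertices and has $2k$ strong contacts. So assume that $X$ is not
a clique. All its simplicial vertices are 5-vertices.

Farber and Jamison~\cite{FJ} proved that in a chordal graph every nonsimplicial
vertex lies on an induced path between two simplicial vertices. So by
Lemma~\ref{short}, $X$ is covered by the cliques $N[v]\cap X$, where $v$ ranges
over a maximal set $I$ of pairwise nonadjacent simplicial vertices. Note that
$|I|\ge2$.

We name three kinds of component of $X-y$, for a vertex $y\in X$. A \emph{leaf}
is a single 5-vertex. A \emph{pair} is two 5-vertices, both adjacent to $y$. A
\emph{kite} is a triangle $vy_1y_2$, where $v$ is a 5-vertex and $y$ is adjacent
to $y_1$ and $y_2$ only. At a kite, $y$ is a 6-vertex by Lemma~\ref{claw}(a). Let
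a \emph{$j$-kite} be one in which $j$ of $y_1,y_2$ are 5-vertices. Reading off the
contacts gives the following balances.
\[
\begin{array}{c|ccccc}
&\text{leaf}&\text{pair}&\text{0-kite}&\text{1-kite}&\text{2-kite}\\\hline
d(y)=5&4-4=0&6-8=-2\\
d(y)=6&2-4=-2&5-8=-3&5-4=1&6-8=-2&6-12=-6
\end{array}
\]

\emph{Case 1: $|I|\ge3$.} A minimal connected induced subgraph containing three
vertices $v_1,v_2,v_3\in I$ is a path, a subdivided $K_{1,3}$, or a triangle with
disjoint paths to the $v_i$. By Lemmas~\ref{short}, \ref{claw}(b), and
\ref{path}(b), it is a triangle $y_1y_2y_3$ of 6-vertices together with edges
$y_iv_i$.

The second common neighbor $q$ of $y_1$ and $y_2$ is not small. For if it is,
then either $q,v_1,y_3$ violate Lemma~\ref{claw}(b), or $v_1qy_2y_3v_3$ violates
Lemma~\ref{short}. The same holds for the other two edges of the triangle. Since
$X$ is chordal, deleting the triangle therefore leaves three components, one
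attached to each $y_i$. By Lemma~\ref{short}, the simplicial vertices in the
component at $y_i$ are adjacent to $y_i$. Hence that component is a leaf or a
pair.

Say that $k$ of the three are pairs. The three contacts containing an edge of the
triangle are strong or long, and those joining two pairs are double. Each leaf
$v_i$ lies in a further contact $\{v_i,y_i\}$. So the balance of $X$ is at least
$-3k-(3-k)+6+\binom k2$, which is nonnegative for $0\le k\le3$.

From now on $I=\{v,v'\}$. The two cliques covering $X$ have at most three
vertices each, and by Lemma~\ref{claw}(a) they share at most one. If they share a
vertex, then an edge between the remaining vertices puts us in Case~2, and its
absence puts us in Case~3. If they are disjoint, then the edges between them have
one or two ends in each clique. Two ends in each force exactly three edges
(Case~2), two ends in just one give a kite (Case~3), and a single edge gives
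Case~4.

\emph{Case 2: $X$ is a strip of three or four triangles.} First let $X$ be a path
$vxx'v'$ together with a vertex $u$ adjacent to all of it. By
Lemma~\ref{claw}(a), $x$ and $x'$ are 6-vertices. If $u$ is a 6-vertex, there are
nine contacts and two 5-vertices. If $u$ is a 5-vertex, there are eight contacts,
of which $\{v\},\{v'\},\{v,x\},\{v',x'\}$ are strong, so the total value is at
least 12.

Now let $X$ be $v,y_1,y_2,y_3,y_4,v'$, with every three consecutive vertices
forming a triangle. By Lemma~\ref{claw}(a) and symmetry, $y_2,y_3,y_4$ are
6-vertices. If $y_1$ is a 6-vertex, there are ten contacts. Otherwise there are
nine, of which $\{v\},\{v,y_2\},\{y_1,y_3\}$ are strong. In each case the balance
is nonnegative.

\emph{Case 3: for some $y$, the graph $X-y$ has two components, one a leaf or
pair and the other a leaf, pair, or kite.} The table below lists all
possibilities. The \emph{deficit} is minus the sum of the two balances, plus 4 if
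$y$ is a 5-vertex. The last column gives lower bounds on the values of distinct
contacts containing $y$. An entry 2 is a strong or long contact, an entry 4
contains~(A), and an entry 6 contains~(B).
\[
\begin{array}{c|l|c|l}
d(y)&\text{components}&\text{deficit}&\text{values}\\\hline
5&\text{leaf, leaf}&4&2+2+2\\
5&\text{leaf, pair}&6&4+4\\
6&\text{leaf, and a leaf, pair, or 1-kite}&\le5&2+2+2\\
6&\text{leaf, 2-kite}&8&4+2+2\\
6&\text{leaf or pair, and a 0-kite}&\le2&2+2\\
6&\text{pair, 1-kite}&5&4+2\\
6&\text{pair, and a pair or 2-kite}&\le9&6+6
\end{array}
\]
In each row the values cover the deficit.

\emph{Case 4: $X$ is an edge $yy'$ with a leaf or pair attached at each end.}
Call $y$ together with its leaf or pair a \emph{half}, and similarly for $y'$.
The balance of the half at $y$ is at least the following.
\[
\begin{array}{c|cc}
&\text{leaf}&\text{pair}\\\hline
d(y)=5&-2&-6\\
d(y)=6&0\ \ (1\text{ if }d(y')=5)&-1
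\end{array}
\]
There remain the two contacts containing both $y$ and $y'$. Each has value at
least 1, and at least 2 if $y$ or $y'$ is a 5-vertex. This suffices unless one
half, say that at $y$, is a 5-vertex with a pair. Then there are four subcases.
\begin{itemize}
\item If $y'$ is a 5-vertex with a pair, both contacts contain (C), and
$6+6\ge12$.
\item If $y'$ is a 5-vertex with a leaf, both contain (A), and $4+4\ge8$.
\item If $y'$ is a 6-vertex with a leaf, one of them ends at $y'$ and is double,
and $3+2\ge5$.
\item If $y'$ is a 6-vertex with a pair, one ends at $y'$ and is double, the
other contains (A), and $3+4\ge7$.\qedhere
\end{itemize}
\end{proof}

We are now ready for the discharging.

\begin{maintheorem}
Every planar graph $G$ satisfies $\chif(G)\le3+\sqrt2$.
\end{maintheorem}
\begin{proof}
Let $G$, $\Delta$, and $C$ be as above. Give each inner vertex $v$ charge
$d(v)-6$, and pool the charge within each cluster. From now on, contacts are
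contacts of whole clusters at big vertices, and charge given to a contact goes to
its cluster. We apply three rules.
\begin{enumerate}
\item[(R1)] Each big vertex other than a 7-vertex gives $\frac12$ to each short
contact and $\frac32$ to each long contact. This includes the vertices of $C$.
\item[(R2)] A 7-vertex with one contact gives it 1. A 7-vertex with two contacts
gives $\frac12$ to each, unless one is double, in which case it gives $\frac34$
to that one and $\frac14$ to the other.
\item[(R3)] A 7-vertex with three contacts gives each a quarter of its value. It
also gives $\frac14$ to each adjacent lone 5-vertex, unless its other two
contacts are both strong.
\end{enumerate}
Under (R1), a contact with $\ell$ vertices receives at most $\frac38(\ell+1)$. So
a vertex of $C$ with $k$ inner neighbors gives at most $\frac38(k+1)$. Let $e$ be
the number of edges between $C$ and the inner vertices; $e\ge10$ by
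Fact~\ref{disc}(b). By Euler's formula the initial charges sum to $4-e$. Hence the
final charges of the inner vertices sum to at most
\[4-e+\tfrac38(e+5)=\tfrac18(47-5e)<0.\]
To reach a contradiction, we show that every inner big vertex and every cluster
ends with nonnegative charge.

We use one observation. If $(u,t)$ and $(u',t')$ are arms of different contacts
at an inner vertex $z$, then $t$ and $t'$ are nonadjacent. Otherwise $zutt'u'$ is
an induced 5-cycle, and the 5-vertex inside it joins the two contacts.

\medskip
$\mathbf{d(z)\ge9}$: Now $z$ gives at most $\frac38d(z)$, which is at most
$d(z)-6$ when $d(z)\ge10$. When $d(z)=9$, it gives a multiple of $\frac12$ that
is at most $\frac{27}8$, so at most 3.

$\mathbf{d(z)=8}$: By Lemma~\ref{claw}(b), $z$ has either at most three contacts,
all short, or one long contact and at most one other, which is short. So it gives
at most 2.

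$\mathbf{d(z)=7}$: We need only consider three contacts. All are short, and at
most one has two vertices. If $z$ gives more than 1, then two contacts are strong
and the third has an arm. One of the strong contacts is a single 5-vertex, so
this contradicts Lemma~\ref{spider}.

\textbf{Clusters other than lone 5-vertices:} By Lemma~\ref{value}, it suffices
to show that each contact receives at least a quarter of its value. This is clear
for (R1) and (R3). For (R2), Lemma~\ref{patterns} shows that no contact has
value~6, and that a contact of value 4 is the only contact at its 7-vertex. If one
of two contacts is double, then the other is short, and by Lemma~\ref{spider} it
is not strong.

\textbf{A lone 5-vertex $s$:} Each neighbor gives $s$ either 0, or $\frac14$, or
at least $\frac12$. Suppose that a neighbor $z$ gives 0. We claim that some common
neighbor of $s$ and $z$ gives $s$ at least $\frac12$.

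The contacts at $z$ are $\{s\}$ and two strong ones. Either all three are single
vertices and just one gap between them has two vertices, or one contact has two
vertices and every gap is a single vertex. In both cases a single big vertex $y$
separates $s$ from a strong contact $\{u\}$. Here $u$ is a 5-vertex with a
neighbor $t$ that is a 5-vertex, and any such $t$ gives an arm $(u,t)$ of $z$. The
other strong contact supplies the arm $(b,t')$ required by Lemma~\ref{bridge}.

If $y$ gives $s$ less than $\frac12$, then $y$ is a 7-vertex, and either it has a
third contact or its contact containing $u$ is double. In the first case, let $a$
be a vertex of the third contact. In the second, $u$ is one end of the double
contact, which has three or four vertices; let $a$ be the other end. If it has
three vertices, then $y$ has an arm from $u$ to a 5-vertex, and we choose that
5-vertex as $t$. In every case $a\notin N[s]\cup N[u]\cup N[t]$, by
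Fact~\ref{disc}(c). This contradicts Lemma~\ref{bridge} and proves the claim.

If no neighbor gives 0, or if two neighbors give at least $\frac12$, then $s$
receives at least 1. Otherwise exactly one neighbor $y$ gives at least $\frac12$.
By the claim, the two neighbors of $s$ outside $N[y]$ give $\frac14$ each. So
again $s$ receives at least 1, and the proof is complete.
\end{proof}

We end with the limits of the argument. Lemma~\ref{claw}(b) and
Lemmas~\ref{path}--\ref{bridge} each use the identity $\delta(2+\delta)=1$ with
nothing to spare, so a smaller constant needs further inequalities or larger
configurations. The natural next target is $\frac{13}3$, which would extend the
theorem of~\cite{CR2} to all weightings. We have not reached it, and a direct
proof that $\chif(G)\le4$ remains open. Also, unlike~\cite{CR}, our proof does not
produce $t$-fold colorings with $t$ independent of the graph.

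\section*{Acknowledgments}
The reductions by deletion and identification, and the outline of the
discharging, come from Cranston and Rabern~\cite{CR}, who built on
Albertson~\cite{Albertson}. Unweighted versions of Lemma~\ref{claw}(a) and of the
case $k=3$ of Lemma~\ref{claw}(b) appear in~\cite{Albertson,CR2}. Dual weightings
are a standard tool in fractional coloring; see, for example,~\cite{DSV}. Matching
overlaps across a 4-cycle by averaging colorings also appears, for a different
purpose, in recent work of Zhou~\cite{Zhou}.

\end{document}
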